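# Periodic orbits of the β-transformation with a hole: all bases and all intervals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kong and Pu determined, for $1<\beta\le2$, the largest hole $(0,t)$ avoided by a periodic orbit of $x\mapsto\beta x \bmod 1$ of given least period $m$. We solve this problem for every $\beta>1$ and every interval hole $(a,b)$, with an explicit threshold for each $m$. We also answer their question about the Komornik–Loreti constant, and we show that the periods disappear in Sharkovskii's order as the hole $(0,t)$ grows if and only if $\beta$ is a generalized Komornik–Loreti constant.

## 1. Introduction

For $\beta>1$ let $T_\beta(x)=\beta x\bmod 1$ on $[0,1)$. For $0\le a<b\le1$ put
$$K_\beta(a,b)=\{x\in[0,1): T_\beta^n(x)\notin(a,b)\text{ for all }n\ge0\}.$$
An *$m$-cycle* is a periodic orbit of least period $m$. The fixed point $0$ always survives, so we take $m\ge2$. We determine all $(\beta,a,b,m)$ for which $K_\beta(a,b)$ contains an $m$-cycle. For holes at zero the threshold is
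$$\tau_m(\beta)=\sup\{t: K_\beta(0,t)\text{ contains an $m$-cycle}\},\qquad \sup\emptyset=0 .$$

### 1.1. Previous results

**Holes at zero.** Bi [Bi] computed $\tau_m$ for some particular bases. The best previous result is the main theorem of Kong and Pu [KP]. It gives $\tau_m$ on $(1,2]$ in terms of products of Farey words, and shows that $\tau_m$ has exactly $\psi(m)$ discontinuities there, where
$$\psi(1)=1,\qquad \psi(m)=\sum_{k=1}^{m-1}\psi(\gcd(m,k)).$$
Their paper ends by asking for the value of $\tau_m$ at the Komornik–Loreti constant when $m$ is not a power of $2$. The threshold for positive Hausdorff dimension is known for all $\beta>1$, by Allaart and Kong [AK1, AK2].

**General holes.** For $\beta=2$, Hare and Sidorov [HS] described the holes for which all periods $m\ge3$ survive, and those for which all but finitely many survive. Clark [Cl] described the latter set for $1<\beta<2$. The symbolic theorem of [KP] treats individual periods when $\beta=2$ and the hole contains $1/2$. Allouche, Clarke and Sidorov [ACS] found Sharkovskii's order for symmetric holes of the doubling map. Periods of Lorenz-like maps were studied through rotation intervals in [ALMT].

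**What is new.** Theorem A removes the restriction $\beta\le2$ from the theorem of Kong and Pu. Theorem B removes the restriction $a=0$, for every $\beta>1$. To my knowledge it is new even for $1<\beta<2$. Theorem C answers their question and characterizes the bases at which Sharkovskii's order occurs. The proofs use no results from [KP].

### 1.2. Notation

Sequences $x=x_1x_2\ldots$ have integer digits and are ordered lexicographically by $\prec$. The shift is $\sigma$. Put
$$S_n(x)=x_1+\dots+x_n,\qquad \pi_\beta(x)=\sum_{i\ge1}x_i\beta^{-i}.$$
A *cycle* is the $\sigma$-orbit $O$ of a periodic sequence. Its *period* is $|O|$, and its *mean* is its average digit.

We use two classical facts [Pa, BK]. Here $\delta(\beta)$ is the quasi-greedy expansion of $1$.

**(P1)** The map $\delta$ is an increasing bijection from $(1,\infty)$ onto the set of sequences $x$ of nonnegative integers that do not end in $0^\infty$ and satisfy $\sigma^nx\preceq x$ for all $n$. We have $\pi_\beta(\delta(\beta))=1$, the first digit of $\delta(\beta)$ is $\lceil\beta\rceil-1$, and $\delta(N+1)=N^\infty$ for integers $N\ge1$.

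**(P2)** Call a sequence $x$ of nonnegative integers *admissible* if $\sigma^nx\prec\delta(\beta)$ for all $n\ge0$. Then $\pi_\beta$ is an increasing bijection from the admissible sequences onto $[0,1)$, and it conjugates $\sigma$ to $T_\beta$.

For a positive rational $\rho=p/q$ in lowest terms and $y\in\{0,1\}^{\mathbb N}$, define sequences $U_\rho(y)$ and $L_\rho(y)$ by their partial sums:
$$S_n(U_\rho y)=\begin{cases}\lceil n\rho\rceil,& q\nmid n,\\ n\rho+y_{n/q},& q\mid n,\end{cases}\qquad S_n(L_\rho y)=S_n(U_\rho y)-1\qquad(n\ge1).\tag{1}$$
Both maps are continuous and strictly increasing. For all $n\ge0$, the quantity $S_n-n\rho$ lies in $[0,1]$ for $U_\rho y$ and in $[-1,0]$ for $L_\rho y$. So all digits lie in $[\rho-1,\rho+1]$. In particular they are nonnegative, and they lie in $\{0,1\}$ if $\rho<1$.

A *chain* is a tuple $\gamma=(\rho_1,\dots,\rho_j)$ of rationals with $j\ge1$, $\rho_1>0$, and $0<\rho_i<1$ for $i\ge2$. It is *binary* if also $\rho_1<1$. Its *degree* $\deg\gamma$ is the product of the reduced denominators of its entries. Put
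$$\operatorname{lo}\gamma=L_{\rho_1}\cdots L_{\rho_j}(1^\infty),\qquad \operatorname{hi}\gamma=U_{\rho_1}\cdots U_{\rho_j}(0^\infty).$$
In Section 2 we show that these are the least and greatest elements of a cycle $C(\gamma)$ of period $\deg\gamma$. Let $\beta_\gamma>1$ be the unique solution of $\pi_\beta(\operatorname{hi}\gamma)=1$.

Write $\gamma<\gamma'$ if neither chain is a prefix of the other and $\gamma$ has the smaller entry at the first place where they differ. This totally orders the chains of a given degree, because extending a chain increases its degree.

The cycles $C(\gamma)$ are known objects. They are the products of extended Farey words of [AK2], and the binary ones appear in [GS, AK1, KP]. Formula (1) describes them as lattice paths, as one does for mechanical words [Lo, Ch. 2].

### 1.3. Results

**Theorem A (hole at zero, all bases).** *Let $m\ge2$, and list the chains of degree $m$ as $(1/m)=\gamma_1<\gamma_2<\cdots$. Then $\beta_{\gamma_i}$ increases strictly to $\infty$, and*
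$$\tau_m(\beta)=\begin{cases}0,&1<\beta\le\beta_{\gamma_1},\\ \pi_\beta(\operatorname{lo}\gamma_i),&\beta_{\gamma_i}<\beta\le\beta_{\gamma_{i+1}}.\end{cases}$$
*For $\beta\le\beta_{\gamma_1}$ the map $T_\beta$ has no $m$-cycle. The discontinuities of $\tau_m$ are exactly the points $\beta_{\gamma_i}$. None is an integer. There are $\psi(m)$ of them in $(1,2)$, and $2\psi(m)$ in $(N,N+1)$ for each integer $N\ge2$.*

For example, for $m=4$ the six jumps in $(2,3)$ come from the cycles $0112$, $0121$, $0211$, $1112$, $1122$, $1222$, in this order.

Now consider a general hole. Let $\beta>\beta_{(1/m)}$, that is, $\beta^m>\beta^{m-1}+1$. Let $\alpha_m(\beta,b)$ be the least $a\in[0,b)$ such that $K_\beta(a,b)$ contains an $m$-cycle. It exists because the set of $m$-cycles is finite and nonempty. Thus
$$K_\beta(a,b)\text{ contains an $m$-cycle}\iff a\ge\alpha_m(\beta,b).$$
Clearly $\alpha_m(\beta,b)=0$ for $b\le\tau_m(\beta)$. Also $\alpha_m(\beta,1)=\pi_\beta((10^{m-1})^\infty)$, since the greatest element of any $m$-cycle is $\succeq(10^{m-1})^\infty$.

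For $\tau_m(\beta)<b<1$, let $\mathbf b=b_1b_2\ldots$ be the admissible expansion of $b$. Let $n$ be the least positive integer with $T_\beta^n(b)\le b$, and put $n=\infty$ if there is none.

* If $n<\infty$, put $u=b_1\ldots b_n$ and $\mathbf b^*=u^\infty$, and let $\varphi$ be the substitution $0\mapsto0$, $1\mapsto u$. Let $\Gamma$ be the set of binary chains $\gamma=(\rho_1,\ldots)$ such that
$$\deg\gamma\cdot\bigl(1+(n-1)\rho_1\bigr)=m\qquad\text{and}\qquad u\,\varphi(\operatorname{lo}\gamma)\succeq\mathbf b .$$
* If $n=\infty$, put $\mathbf b^*=\mathbf b$ and $\Gamma=\emptyset$.

The set $\Gamma$ is finite. It is totally ordered, since members with the same first entry have the same degree. Finally put
$$W_j=b^*_1\ldots b^*_{j-1}(b^*_j+1)\,0^{m-j},\qquad J=\{1\le j<m: W_j^\infty\text{ is admissible}\}.$$

**Theorem B (all holes, all bases).** *Let $m\ge2$, $\beta>\beta_{(1/m)}$ and $\tau_m(\beta)<b<1$.*

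1. *If $\Gamma\neq\emptyset$ and $\varphi(\operatorname{hi}\gamma)$ is admissible for $\gamma=\min\Gamma$, then $\alpha_m(\beta,b)=\beta^{-1}\pi_\beta(\varphi(\operatorname{hi}\gamma))$.*
2. *Otherwise, if $J\ne\emptyset$, then $\alpha_m(\beta,b)=\beta^{-1}\pi_\beta(W_{\max J}^\infty)$.*
3. *Otherwise, $\alpha_m(\beta,b)=\beta^{m-1}/(\beta^m-1)$.*

All three cases occur. Let $\beta$ be the golden ratio and $m=6$. The only $6$-cycles are $000001$ and $000101$, so the following values can also be checked directly.

| $\mathbf b$ | $u$ | Case | Expansion of $\alpha_6(\beta,b)$ |
|---|---|---|---|
| $001\,0^\infty$ | $001$ | 1, with $\gamma=(1/4)$ | $(000100)^\infty$ |
| $0010001\,0^\infty$ | $001$ | 2, with $\max J=5$ | $(000101)^\infty$ |
| $1001\,0^\infty$ | $1$ | 3 | $(100000)^\infty$ |

For the last result, let $t_0t_1t_2\ldots=0110\ldots$ be the Thue–Morse sequence. For $M\ge1$, the Komornik–Loreti constant $\kappa_M$ is the smallest base in which $1$ has a unique expansion with digits $0,\dots,M$. By [KL] it is given by
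$$\delta(\kappa_M)=\begin{cases}(k+t_i)_{i\ge1},&M=2k+1,\\ (k+t_i-t_{i-1})_{i\ge1},&M=2k.\end{cases}\tag{2}$$
The classical constant is $\kappa_1=1.78723\ldots$.

Let $\omega=(M/2,1/2,1/2,\ldots)$. For $e\ge0$ let $\omega_e$ be its longest prefix of degree $2^e$, and let $\theta_e$ be the next entry of $\omega$. If $M$ is odd, then $\omega_0$ is empty and $\theta_0=M/2$. In all other cases $\theta_e=1/2$.

Sharkovskii's order is
$$3\rhd5\rhd7\rhd\cdots\rhd6\rhd10\rhd\cdots\rhd12\rhd20\rhd\cdots\rhd8\rhd4\rhd2\rhd1.$$
A set $P$ is a *tail* if $m\in P$ and $m\rhd m'$ imply $m'\in P$.

**Theorem C.** *(a) Let $m=2^es\ge2$ with $s$ odd. Then $\tau_m(\kappa_M)=\pi_{\kappa_M}(\operatorname{lo}\gamma)$, where*
$$\gamma=\omega_e\ \text{ if }s=1,\qquad \gamma=\Bigl(\omega_e,\ \theta_e-\frac1{2s}\Bigr)\ \text{ if }s\ge3.$$

*(b) Let $\beta>1$. The set of least periods occurring in $K_\beta(0,t)$ is a tail for every $t\in(0,1)$ if and only if $\beta=\kappa_M$ for some $M\ge1$. In that case $\tau_m(\beta)<\tau_{m'}(\beta)$ whenever $m\rhd m'$ and $m'\ge2$.*

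For $M=1$, part (a) answers the question in [KP]. Here $L_{1/2}(y)=0\,y_1(1-y_1)\,y_2(1-y_2)\ldots$, and the formula reads
$$\tau_{2^e(2l+1)}(\kappa_1)=\pi_{\kappa_1}\Bigl(L_{1/2}^{\,e}\bigl((0(01)^l)^\infty\bigr)\Bigr)\qquad(e\ge0,\ l\ge1).$$

## 2. Cycles in a strip

Comparing two sequences lexicographically is the same as comparing their sequences of partial sums lexicographically. In particular, if $S_n(x)\le S_n(y)$ for all $n$, then $x\preceq y$. If this inequality holds for $n\le N$ and is strict for $n=N$, then $x\prec y$.

A *binary cycle* is a cycle with digits in $\{0,1\}$ and period at least $2$. For a binary cycle $D$,
$$0\max D\in D\qquad\text{and}\qquad 1\min D\in D.\tag{3}$$
Indeed, every element of $D$ has a preimage in $D$, while $1\max D\succ\max D$ and $0\min D\prec\min D$.

Let $\rho=p/q>0$ be in lowest terms, and let $D$ be a binary cycle or $\{0^\infty\}$. Choose a periodic sequence $(r_i)_{i\in\mathbb Z}$ whose tails form $D$, and put
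$$h(n)=\begin{cases}\lceil n\rho\rceil,&q\nmid n,\\ n\rho+r_{n/q},&q\mid n,\end{cases}\qquad x_n=h(n)-h(n-1).\tag{4}$$
Let $R_\rho D$ be the cycle of $x=x_1x_2\ldots$. Shifting $r$ by one place shifts $x$ by $q$ places, so $R_\rho D$ does not depend on the choice of $r$.

**Lemma 1.** *The cycle $R_\rho D$ has mean $\rho$ and period $q|D|$. If $D=\{0^\infty\}$, its least and greatest elements are $L_\rho(1^\infty)$ and $U_\rho(0^\infty)$. If $D$ is binary, they are $L_\rho(\min D)$ and $U_\rho(\max D)$.*

*Proof.* The function $f(n)=h(n)-n\rho$ takes values in $[0,1]$, and
$$S_k(\sigma^nx)=k\rho+f(n+k)-f(n).\tag{5}$$
Hence the mean is $\rho$. Clearly $q|D|$ is a period of $x$. Conversely, let $N$ be a period of $x$. Then $N\rho=S_N(x)$ is an integer, so $q\mid N$. By (5), $f$ has period $N$, so $r$ has period $N/q$. Thus the least period is $q|D|$.

If $f(n)<f(n')$, then by (5) the integer $S_k(\sigma^nx)-S_k(\sigma^{n'}x)$ exceeds $-1$ for every $k$. Hence $\sigma^nx\succeq\sigma^{n'}x$. So the greatest shift is attained at a minimum of $f$, and the least shift at a maximum of $f$.

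Suppose $D=\{0^\infty\}$. Then $0\le f<1$. By (5), the partial sums starting at a minimum of $f$ are $\lceil k\rho\rceil$, and those starting at a maximum are $\lfloor k\rho\rfloor$. These are the partial sums of $U_\rho(0^\infty)$ and $L_\rho(1^\infty)$.

Suppose $D$ is binary. The minima of $f$ are the points $n=iq$ with $r_i=0$, and there $\sigma^nx=U_\rho(r_{i+1}r_{i+2}\ldots)$. The maxima are the points $n=iq$ with $r_i=1$, and there $\sigma^nx=L_\rho(r_{i+1}r_{i+2}\ldots)$. Now use (3) and the monotonicity of $U_\rho$ and $L_\rho$. ∎

For a chain $\gamma=(\rho_1,\dots,\rho_j)$ put $C(\gamma)=R_{\rho_1}\cdots R_{\rho_j}\{0^\infty\}$. By Lemma 1 and induction, $C(\gamma)$ has period $\deg\gamma$, mean $\rho_1$, least element $\operatorname{lo}\gamma$ and greatest element $\operatorname{hi}\gamma$. It is a binary cycle when $\gamma$ is binary.

The next lemma is the key step. It says that a cycle which does not fit in a strip of height one encloses all cycles of the same mean which do.

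**Lemma 2.** *Let $O$ be a cycle of mean $\rho>0$. Then at least one of the following holds.*

1. *$O=R_\rho D$, where $D$ is $\{0^\infty\}$ or a binary cycle.*
2. *$\min O\prec z\prec\max O$ for every sequence $z$ with $|S_n(z)-n\rho|\le1$ for all $n$.*

*Proof.* Write $\rho=p/q$ in lowest terms. For $x\in O$ the function $f(n)=S_n(x)-n\rho$ is periodic. Replacing $x$ by a shift, assume $\min f=f(0)=0$.

Suppose $\max f\le1$. Then $S_n(x)$ is an integer in $[n\rho,n\rho+1]$. So it has the form of $h(n)$ in (4), with $r_i=f(iq)\in\{0,1\}$ periodic and $r_0=0$. This gives the first alternative.

Suppose $\max f>1$. Choose $n_1>0$ with $f(n_1)>1$, and let $n_0$ be the last zero of $f$ before $n_1$. Let $z$ be as in the statement. For $1\le n\le n_1-n_0$,
$$S_n(\sigma^{n_0}x)>n\rho\ge S_n(z)-1.$$
Since partial sums are integers, $S_n(\sigma^{n_0}x)\ge S_n(z)$. For $n=n_1-n_0$ we even have $S_n(\sigma^{n_0}x)>n\rho+1\ge S_n(z)$. Therefore $z\prec\sigma^{n_0}x\preceq\max O$.

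Negating all digits reverses the lexicographic order and preserves $\max f-\min f$. The preceding paragraph did not use the sign of $\rho$, so it also gives $\min O\prec z$. ∎

**Proposition 3.** *Let $O$ be a cycle with nonnegative digits, period $m\ge2$ and mean $\rho$. There is a chain $\gamma$ of degree $m$ with first entry $\rho$ such that*
$$\min O\preceq\operatorname{lo}\gamma,\qquad \operatorname{hi}\gamma\preceq\max O.$$

*Proof.* We have $\rho>0$. Its denominator $q$ divides $m$; put $d=m/q$. First we treat all cycles with $q\ge2$, by induction on $m$. Lemma 2 gives three possibilities.

* If $O=R_\rho\{0^\infty\}$, take $\gamma=(\rho)$.
* If $O=R_\rho D$ with $D$ binary, then $D$ has period $d<m$ and mean in $(0,1)$. Induction gives a binary chain $\gamma'$ for $D$. By Lemma 1 and monotonicity, $\gamma=(\rho,\gamma')$ works.
* In the second alternative of Lemma 2, every chain of degree $m$ with first entry $\rho$ works, by (1). Take $(\rho)$ if $d=1$, and $(\rho,1/d)$ otherwise.

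If $q=1$, argue in the same way. The only change is that $D$ has period $m$. Its mean is not an integer, so it is covered by the case already proved. ∎

**Lemma 4.** *If $\gamma<\gamma'$, then $\operatorname{lo}\gamma\prec\operatorname{lo}\gamma'$ and $\operatorname{hi}\gamma\prec\operatorname{hi}\gamma'$. If $\gamma$ is a proper prefix of $\gamma'$, then $\operatorname{lo}\gamma'\prec\operatorname{lo}\gamma$ and $\operatorname{hi}\gamma\prec\operatorname{hi}\gamma'$.*

*Proof.* The maps $L_\rho$ and $U_\rho$ are strictly increasing, so we may cancel the common prefix. The second assertion then says that $\min D\prec1^\infty$ and $0^\infty\prec\max D$ for a binary cycle $D$, which is clear.

For the first assertion, let $\rho<\rho'$ and $y,y'\in\{0,1\}^{\mathbb N}$. For all $n\ge1$,
$$S_n(U_\rho y)\le\lfloor n\rho\rfloor+1\le\lceil n\rho'\rceil\le S_n(U_{\rho'}y'),$$
and the middle inequality is strict for large $n$. So $U_\rho y\prec U_{\rho'}y'$. Subtracting $1$ from the partial sums gives $L_\rho y\prec L_{\rho'}y'$. ∎

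## 3. Proof of Theorem A

By (P1), $\operatorname{hi}\gamma=\delta(\beta_\gamma)$. So $C(\gamma)$ is admissible exactly when $\beta>\beta_\gamma$. In that case we call $\gamma$ admissible.

**Location and number of the bases.** A binary chain of degree $m$ has first entry $k/m$ with $1\le k<m$. The rest is a binary chain of degree $\gcd(m,k)$, or is empty if this gcd is $1$. So there are $\psi(m)$ binary chains of degree $m$.

Let $\deg\gamma=m\ge2$. By (1), the first digit of $\operatorname{hi}\gamma$ is $\lfloor\rho_1\rfloor+1$. When $\rho_1$ is an integer, this uses the fact that the greatest element of a binary cycle begins with $1$. Also, $\operatorname{hi}\gamma$ is not constant. By (P1), $\beta_\gamma$ is therefore not an integer, and
$$\beta_\gamma\in(N,N+1)\iff N-1\le\rho_1<N.$$
Chains with $N-1<\rho_1<N$ correspond bijectively to binary chains of the same degree, by subtracting $N-1$ from $\rho_1$. Chains with $\rho_1=N-1$ exist only for $N\ge2$. They correspond bijectively to binary chains of the same degree, by deleting $\rho_1$. This gives the stated counts. By Lemma 4, $\beta_{\gamma_i}$ increases strictly, and by the counts it tends to $\infty$.

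**The formula.** By (P2), $\tau_m(\beta)$ is the maximum of $\pi_\beta(\min O)$ over the admissible $m$-cycles $O$, if any exist. Given such an $O$, Proposition 3 gives a chain $\gamma$ of degree $m$ with $\operatorname{hi}\gamma\preceq\max O\prec\delta(\beta)$ and $\operatorname{lo}\gamma\succeq\min O$. So there is no admissible $m$-cycle when $\beta\le\beta_{\gamma_1}$. Otherwise the maximum is attained at some admissible $C(\gamma)$. By Lemma 4 it is attained at the greatest admissible chain of degree $m$. This is the stated formula.

**Discontinuities.** The formula shows that $\tau_m$ is continuous away from the points $\beta_{\gamma_i}$. At $\beta_{\gamma_1}$ it jumps from $0$ to a positive value.

Let $\beta=\beta_{\gamma_i}$ with $i\ge2$. Put $x=\operatorname{lo}\gamma_{i-1}$ and $y=\operatorname{lo}\gamma_i$, so that $x\prec y$. The jump at $\beta$ is $\pi_\beta(y)-\pi_\beta(x)$. If $x$ and $y$ first differ at place $k$, then
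$$\beta^k\bigl(\pi_\beta(y)-\pi_\beta(x)\bigr)\ge1-\pi_\beta(\sigma^kx)>0,$$
because $x$ is admissible. ∎

## 4. Proof of Theorem B

The idea is that a cycle which jumps across the hole either is built from the two blocks $0$ and $u$, or lies digit by digit above some $W_j^\infty$. In the first case Proposition 3 applies to the sequence of blocks.

Substituting Farey-type words into a pair of blocks is a device used in [GS, Cl]. Lemma 5 is a form of the description of Lyndon intervals in [KKLL]. The words $W_j$ resemble the successor step in Duval's enumeration of Lyndon words [Du].

In this section all digits are nonnegative. A word $v=v_1\ldots v_k$ is *Lyndon* if $v_{i+1}\ldots v_k\succ v_1\ldots v_{k-i}$ for $0<i<k$. Single digits are Lyndon.

**Lemma 5.** *Let $y$ be a sequence and $v=y_1\ldots y_k$. Then $k$ is the least positive integer with $\sigma^ky\preceq y$ if and only if $v$ is Lyndon and $y\preceq v^\infty$. In that case $v\neq0$ unless $y=0^\infty$.*

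*Proof.* Write $y=vz$. If $z\preceq vz$, then $vz\preceq v^2z\preceq\cdots$, so $y\preceq v^\infty$. If $z\succ vz$, then $vz\succ v^2z\succ\cdots$, so $y\succ v^\infty$. Thus $\sigma^ky\preceq y$ is equivalent to $y\preceq v^\infty$.

If $v$ is Lyndon, then $\sigma^iy\succ y$ for $0<i<k$. This proves the "if" part.

Conversely, let $k$ be least and let $0<i<k$. From $\sigma^iy\succ y$ we get $v_{i+1}\ldots v_k\succeq v_1\ldots v_{k-i}$. If these words were equal, cancelling them would give $\sigma^ky\succ\sigma^{k-i}y\succ y$, a contradiction. So $v$ is Lyndon. The last assertion follows from $y\preceq v^\infty$. ∎

**Lemma 6.** *Let $v\ne0$ be a Lyndon word of length $k$, and let $\varphi_v$ be the substitution $0\mapsto0$, $1\mapsto v$. For a binary cycle $D$, let $\Phi_vD$ be the cycle containing the sequences $\varphi_v(y)$, $y\in D$.*

1. *$\varphi_v$ is strictly increasing on $\{0,1\}^{\mathbb N}$.*
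2. *If $D$ has mean $\rho$, then $\Phi_vD$ has period $|D|(1+(k-1)\rho)$.*
3. *Every element of $\Phi_vD$ is $\preceq0\,\varphi_v(\max D)$ or $\succeq v\,\varphi_v(\min D)$.*
4. *If $D'$ is a binary cycle and $\max D\preceq\max D'$, then $\max\Phi_vD\preceq\max\Phi_vD'$.*

*Proof.* The word $v$ begins with $0^gd$ for some $g\ge0$ and some digit $d>0$. Every $\varphi_v(y)$ begins with $0^g$. So $\varphi_v(0y)$ begins with $0^{g+1}$ and is smaller than every $\varphi_v(1y')$. This proves part 1.

The elements of $\Phi_vD$ are the sequences $\varphi_v(y)$ with $y\in D$, together with the *inner shifts* $\sigma^i\varphi_v(y)$ with $y\in D$, $y_1=1$ and $0<i<k$. An inner shift begins with a proper suffix of $v$. It therefore exceeds $v^\infty=\varphi_v(1^\infty)$, and so exceeds every sequence in the image of $\varphi_v$.

Consequently the orbit of $\varphi_v(y)$ can return to $\varphi_v(y)$ only after a whole number of blocks. By injectivity, it first returns after $|D|$ blocks. This proves part 2.

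For part 3, inner shifts satisfy the second inequality. By part 1, $\varphi_v(y)$ satisfies the first inequality if $y_1=0$, and the second if $y_1=1$.

For part 4, note that $\varphi_v(y)\preceq\varphi_v(\max D')$ for $y\in D$. If $y_1=1$, both sides begin with $v$, so the inequality is preserved by $\sigma^i$ for $0<i<k$. ∎

*Proof of Theorem B.* If $n<\infty$, Lemma 5 shows that $u$ is Lyndon, $u\ne0$ and $\mathbf b\preceq u^\infty$. So, whether or not $n$ is finite,
$$\mathbf b\preceq\mathbf b^*\preceq\sigma^i\mathbf b^*\qquad(i\ge0).\tag{6}$$
Also, by the definition of $W_j$,
$$W_1^\infty\succ W_2^\infty\succ\dots\succ W_{m-1}^\infty\succ\mathbf b^*.\tag{7}$$

Consider the following candidates:

* $A_1=0\,\varphi(\operatorname{hi}\gamma)$ with $\gamma=\min\Gamma$, defined only when the hypothesis of part 1 of the theorem holds;
* $A_2=0\,W_{\max J}^\infty$, defined only when $J\neq\emptyset$;
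* $A_3=(10^{m-1})^\infty$.

Those that are defined are admissible. They increase with the index, by (7) and because $\varphi(\operatorname{hi}\gamma)\preceq u^\infty=\mathbf b^*$. So the theorem asserts that $\alpha_m(\beta,b)$ is the value of the least defined candidate.

Since $b>\tau_m(\beta)$, every admissible $m$-cycle $O$ has an element $\prec\mathbf b$. Let $\lambda(O)$ be the greatest such element. Then
$$\alpha_m(\beta,b)=\min_O\pi_\beta(\lambda(O)).$$

**Upper bound.** For each defined $A_i$ we find an admissible $m$-cycle $O$ with $\lambda(O)\preceq A_i$.

For $A_1$, take $O=\Phi_uC(\gamma)$. It is admissible by hypothesis. By Lemma 6 and the definition of $\Gamma$, it has period $m$, and each of its elements is $\preceq A_1$ or $\succeq\mathbf b$.

For $A_2$, put $j=\max J$ and $v=b^*_1\ldots b^*_{j-1}(b^*_j+1)$. For $0<i<j$, (6) gives
$$v_{i+1}\ldots v_j\succ b^*_{i+1}\ldots b^*_j\succeq b^*_1\ldots b^*_{j-i}=v_1\ldots v_{j-i}.$$
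So $v$ is Lyndon, and $v\neq0$. Let $D$ be the binary cycle of $(10^{m-j})^\infty$, and take $O=\Phi_vD$. This is the cycle of $W_j^\infty$, so it is admissible. We have $\varphi_v(\max D)=v\,\varphi_v(\min D)=W_j^\infty$. By Lemma 6, $O$ has period $m$, and each of its elements is $\preceq A_2$ or $\succeq W_j^\infty\succ\mathbf b$.

For $A_3$, take the cycle of $A_3$, whose greatest element is $A_3$.

**Lower bound.** Let $O$ be any admissible $m$-cycle and put $\mathbf a=\lambda(O)$. We show that $\mathbf a\succeq A_i$ for some defined $A_i$.

If $\mathbf a$ begins with a nonzero digit, then $\mathbf a\succeq A_3$, since $\mathbf a$ has period $m$. So assume $\mathbf a=0\mathbf c$, with $\mathbf c=c_1c_2\ldots\in O$. As $\mathbf c\ne0^\infty$, we have $\mathbf c\succ\mathbf a$, and therefore $\mathbf c\succeq\mathbf b$.

Let $k$ be the least positive integer with $\sigma^k\mathbf c\preceq\mathbf c$. Since $\sigma^{m-1}\mathbf c=\mathbf a$, we have $k\le m-1$. By Lemma 5, the word $v=c_1\ldots c_k$ is Lyndon and $\mathbf c\preceq v^\infty$.

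*Case I: $\mathbf b$ begins with $v$.* Then $\mathbf b\preceq\mathbf c\preceq v^\infty$, so Lemma 5 gives $n=k$ and $u=v$.

Put $Y=\{y\in O:y\preceq\mathbf c\}$, and let $y\in Y$. If $y\preceq\mathbf a=0\mathbf c$, then $y=0y'$ with $y'\preceq\mathbf c$. Otherwise $\mathbf b\preceq y\preceq\mathbf c$, so $y=uy'$ with $y'\preceq\sigma^n\mathbf c\preceq\mathbf c$. In both cases $y'\in Y$.

Iterating, we obtain $\mathbf c=\varphi(z)$ for some $z\in\{0,1\}^{\mathbb N}$ with $\varphi(\sigma^iz)\in Y$ for all $i$. Since $Y$ is finite and $\varphi$ is injective, the orbit of $z$ eventually enters a cycle $D$, and $\varphi(D)\subset O$. We have $D\neq\{0^\infty\}$ because $m\ge2$. We have $D\ne\{1^\infty\}$ because, by (6), the cycle of $u^\infty$ has no element $\prec\mathbf b$. Thus $D$ is binary and $O=\Phi_uD$.

By (3), both $\varphi(0\max D)$ and $\varphi(1\min D)$ lie in $O$. The first is $\prec\varphi(10^\infty)=u0^\infty\preceq\mathbf b$. The second is $\succ\varphi(0z)=\mathbf a$. By the definition of $\mathbf a$, it follows that
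$$0\,\varphi(\max D)\preceq\mathbf a,\qquad u\,\varphi(\min D)\succeq\mathbf b.\tag{8}$$

Proposition 3 gives a binary chain $\gamma'$ such that $C(\gamma')$ has the same period and mean as $D$, with $\min D\preceq\operatorname{lo}\gamma'$ and $\operatorname{hi}\gamma'\preceq\max D$. By (8) and Lemma 6(2), $\gamma'\in\Gamma$. By Lemma 4, $\gamma=\min\Gamma$ satisfies $\operatorname{hi}\gamma\preceq\max D$. Lemma 6(4) now gives
$$\max\Phi_uC(\gamma)\preceq\max O\prec\delta(\beta).$$
So $A_1$ is defined, and $A_1\preceq\mathbf a$ by (8).

*Case II: $\mathbf b$ does not begin with $v$.* We claim that for some $j\le k$,
$$c_1\ldots c_{j-1}=b^*_1\ldots b^*_{j-1}\qquad\text{and}\qquad c_j>b^*_j.\tag{9}$$
The sequences $\mathbf b\preceq\mathbf c$ first differ at some place $i\le k$. If $i\le n$, which includes the case $n=\infty$, take $j=i$.

Otherwise $u$ is a proper prefix of the Lyndon word $v$, and $c_{n+1}\ldots c_k\succ c_1\ldots c_{k-n}$. Let $j\in(n,k]$ be least with $c_j\ne c_{j-n}$. Then $c_1\ldots c_{j-1}$ is a prefix of $u^\infty=\mathbf b^*$, and $c_j>c_{j-n}=b^*_j$. This proves (9).

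By (9), each digit of $W_j$ is at most the corresponding digit of $c_1\ldots c_m$. So every shift of $W_j^\infty$ is $\preceq$ the corresponding shift of $\mathbf c$, and $W_j^\infty$ is admissible. Since $j\le k<m$, we have $j\in J$. Thus $A_2$ is defined, and (7) gives $A_2\preceq0W_j^\infty\preceq0\mathbf c=\mathbf a$. ∎

## 5. Proof of Theorem C

For fixed $\beta$, write $\gamma(m)$ for the greatest admissible chain of degree $m$, when it exists. By Theorem A, $\tau_m(\beta)=\pi_\beta(\operatorname{lo}\gamma(m))$.

Put $\mathbf t=t_1t_2\ldots$. From (1), (2) and the relations $t_{2i}=t_i$, $t_{2i+1}=1-t_i$, we obtain
$$U_{1/2}(\mathbf t)=\mathbf t,\qquad U_{M/2}(\mathbf t)=\delta(\kappa_M).$$
If two sequences agree in their first $N\ge0$ digits, their images under $U_{1/2}$ agree in their first $2N+1$ digits. So $U_{1/2}^e(y)\to\mathbf t$ uniformly in $y$. Hence
$$\operatorname{hi}\omega_e\to\delta(\kappa_M),\qquad \operatorname{hi}(\omega_e,2/3)\to\delta(\kappa_M)\qquad(e\to\infty).\tag{10}$$
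By Lemma 4, the first of these sequences is strictly increasing.

**Part (a).** Let $\beta=\kappa_M$. By (10) and Lemma 4, each $\omega_e$ with $e\ge1$ is admissible, and so is every chain $\gamma<\omega_e$. If $\gamma>\omega_e$ for some $e$, then $\gamma>\omega_f$ for all $f\ge e$. In that case $\operatorname{hi}\gamma\succeq\delta(\kappa_M)$, so $\gamma$ is not admissible. This gives $\gamma(2^e)=\omega_e$ for $e\ge1$.

Let $s\ge3$ be odd. Since $2\theta_e$ is an odd integer, $\theta_e-1/(2s)$ is the greatest multiple of $1/s$ not exceeding $\theta_e$, and its reduced denominator is $s$. So the chain $(\omega_e,\theta_e-1/(2s))$ has degree $2^es$. It is $<\omega_{e+1}$, and is therefore admissible.

A greater chain of the same degree either is $>\omega_e$, or begins with $\omega_e$ followed by a greater multiple of $1/s$. In both cases it is $>\omega_{e+1}$, so it is not admissible. This proves (a).

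**Part (b), sufficiency.** For fixed $e$, the chains $(\omega_e,\theta_e-1/(2s))$ increase with $s$. Each is smaller than every chain beginning with $\omega_{e+1}$. Also $\operatorname{lo}\omega_{f+1}\prec\operatorname{lo}\omega_f$ for $f\ge1$. By (a), Lemma 4 and (P2), at $\beta=\kappa_M$ we get
$$\tau_3<\tau_5<\tau_7<\dots<\tau_6<\tau_{10}<\dots<\tau_8<\tau_4<\tau_2 .$$
The set of periods in $K_\beta(0,t)$ is $\{1\}\cup\{m\ge2:t\le\tau_m(\beta)\}$, which is therefore a tail.

**Part (b), necessity.** Suppose the set of periods is a tail for every $t\in(0,1)$. The map $T_\beta$ has an $m$-cycle for all large $m$, and this cycle survives for small $t$. So $T_\beta$ has a $2$-cycle. Hence $\beta>\beta_{(1/2)}\ge\beta_{(1/m)}$, and $\gamma(m)$ exists for every $m\ge2$. Taking $t=\tau_m(\beta)$, we see that
$$m\rhd m',\ m'\ge2\quad\Longrightarrow\quad\tau_m(\beta)\le\tau_{m'}(\beta).\tag{11}$$

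The chains of degree $2$ are $(M/2)$ with $M$ odd and $(M/2,1/2)$ with $M$ even. So $\gamma(2)=\omega_1$ for some $M\ge1$, which we now fix.

We prove by induction that $\gamma(2^e)=\omega_e$ for all $e\ge1$. Assume this for $e$, and put $\gamma=\gamma(2^{e+1})$. By (11) and Lemma 4, $\gamma>\omega_e$ is impossible.

Suppose $\gamma<\omega_e$. Write $\gamma=(\eta,\rho,\ldots)$ and $\omega_e=(\eta,\theta,\ldots)$ with $\rho<\theta$. The common prefix $\eta$, possibly empty, has degree $2^f$ for some $f\ge0$. Choose a rational $\rho'\in(\rho,\theta)$ with odd reduced denominator $s\ge3$. Then
$$\gamma<(\eta,\rho')<\omega_e.$$
So $(\eta,\rho')$ is an admissible chain of degree $2^fs$, and $\tau_{2^fs}(\beta)>\tau_{2^{e+1}}(\beta)$. This contradicts (11).

Hence one of $\gamma$ and $\omega_e$ is a prefix of the other. Comparing degrees gives $\gamma=\omega_{e+1}$, which completes the induction.

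For $e\ge1$ the chain $(\omega_e,2/3)$ has degree $3\cdot2^e$ and is $>\omega_{e+1}$. It is not admissible, since otherwise $\tau_{3\cdot2^e}(\beta)>\tau_{2^{e+1}}(\beta)$, contrary to (11). Therefore
$$\operatorname{hi}\omega_e\prec\delta(\beta)\preceq\operatorname{hi}(\omega_e,2/3)\qquad(e\ge1).$$
By (10), $\delta(\beta)=\delta(\kappa_M)$, and so $\beta=\kappa_M$. ∎

## References

[ACS] J.-P. Allouche, M. Clarke, N. Sidorov, *Periodic unique beta-expansions: the Sharkovskiĭ ordering*, Ergodic Theory Dynam. Systems 29 (2009). arXiv:0803.4439.

[AK1] P. Allaart, D. Kong, *Critical values for the β-transformation with a hole at 0*, Ergodic Theory Dynam. Systems 43 (2023), 1785–1828.

[AK2] P. Allaart, D. Kong, *The β-transformation with a hole at 0: the general case*, arXiv:2411.03516.

[ALMT] Ll. Alsedà, J. Llibre, M. Misiurewicz, C. Tresser, *Periods and entropy for Lorenz-like maps*, Ann. Inst. Fourier 39 (1989), 929–952.

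[Bi] Y. Bi, *Periodic points in the β-transformation with a hole at 0*, arXiv:2503.10039.

[BK] C. Baiocchi, V. Komornik, *Greedy and quasi-greedy expansions in non-integer bases*, arXiv:0710.3001.

[Cl] L. Clark, *The β-transformation with a hole*, Discrete Contin. Dyn. Syst. 36 (2016). arXiv:1412.6384.

[Du] J.-P. Duval, *Génération d'une section des classes de conjugaison et arbre des mots de Lyndon de longueur bornée*, Theoret. Comput. Sci. 60 (1988).

[GS] P. Glendinning, N. Sidorov, *The doubling map with asymmetrical holes*, Ergodic Theory Dynam. Systems 35 (2015).

[HS] K. G. Hare, N. Sidorov, *On cycles for the doubling map which are disjoint from an interval*, Monatsh. Math. 175 (2014). arXiv:1308.2905.

[KKLL] C. Kalle, D. Kong, N. Langeveld, W. Li, *The β-transformation with a hole at 0*, Ergodic Theory Dynam. Systems 40 (2020), 2482–2514.

[KL] V. Komornik, P. Loreti, *Subexpansions, superexpansions and uniqueness properties in non-integer bases*, Period. Math. Hungar. 44 (2002).

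[KP] D. Kong, D. Pu, *Phase transitions on periodic orbits in β-transformation with a hole at zero*, arXiv:2602.05438.

[Lo] M. Lothaire, *Algebraic Combinatorics on Words*, Cambridge University Press, 2002.

[Pa] W. Parry, *On the β-expansions of real numbers*, Acta Math. Acad. Sci. Hungar. 11 (1960), 401–416.
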